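\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[$L_p$-estimates on nilpotent groups]{On $L_p$-estimates for arbitrary jump processes on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal regularity in $L_p$, $1<p\le2$, and its weak type $(1,1)$ endpoint for L\'evy operators on nilpotent groups. No scaling, smoothness or nondegeneracy of the L\'evy measure is assumed, and the group enters the constants only through its nilpotency class. Among connected Lie groups, such uniform estimates hold only for the nilpotent ones. We apply them to solve the model Zakai equation in $L_p$ for every $p\ge2$.
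\end{abstract}

\maketitle

\section{Introduction}

Let $q(dt,d\upsilon)=p(dt,d\upsilon)-\Pi(d\upsilon)dt$ be a compensated Poisson measure on $[0,\infty)\times U$, given on a filtered probability space that satisfies the usual conditions. Let $L_t$ be the generator of a jump process. The equation
\begin{equation}\label{spde}
du=(L_tu-u+f)\,dt+\int_Ug\,q(dt,d\upsilon),\qquad u(0)=0,
\end{equation}
is the model problem for filtering when both the signal and the observation jump. The term $-u$ only serves to make the estimates global in time. Mikulevicius and Pragarauskas \cite{MP} estimated the singular integrals attached to (\ref{spde}) when $L_t$ is a stable, translation invariant operator on $\R^d$ with a smooth angular density.

Behind the $L_p$-theory of (\ref{spde}) stands a deterministic question. Suppose that $L_t=A_0+\int m(t,w)A_w\,\sigma(dw)$ is a superposition of elementary generators. Does the equation control each part separately, that is,
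\begin{equation}\label{mr}
\Big\|\int\varepsilon(t,w)A_wu\,\sigma(dw)\Big\|_p\le C\|\partial_tu-L_tu\|_p\qquad\text{whenever }|\varepsilon|\le1\,?
\end{equation}
For translation invariant operators the parts commute, and the case $p=2$ is settled by the Fourier transform. For degenerate signals they do not commute.

\begin{example}\label{ex1}
Let $Z$ be a L\'evy process in $\R^d$ with generator $\mathcal L$, and let the signal $(Y,V)$ solve
\[
dY_t=F(V_t)\,dt,\qquad dV_t=dZ_t,
\]
where $F$ is a polynomial map of degree at most $n$. Its generator $F(v)\cdot\nabla_y+\mathcal L_v$ is built from the maps $(y,v)\mapsto(y+P(v),v+z)$ with $\deg P\le n$. These form a nilpotent group of class at most $n+1$.

More generally, assign weights $r_i\in\{1,\dots,s\}$ to the coordinates of $\R^d$. Consider the maps $x\mapsto x+c(x)$ in which each $c_i$ is a polynomial of weighted degree less than $r_i$. They preserve Lebesgue measure and form a nilpotent Lie group of class at most $s$. Stochastic equations whose drift, diffusion and jump coefficients have this triangular form are driven by L\'evy processes on that group. Kolmogorov chains, Grushin type systems and L\'evy areas are of this kind.
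\end{example}

On $\R^d$ the question (\ref{mr}) is well understood. Ba\~nuelos and Bogdan \cite{BB} proved its stationary form for all symmetric L\'evy measures and $1<p<\infty$. Parabolic estimates for singular L\'evy measures of a fixed order are due to Zhang \cite{Zh} and to Dong and Ryu \cite{DR}.

Without commutativity, the known results rely on scaling. This is so for the theorems of Folland \cite{F75} and Rothschild and Stein \cite{RS} on diffusions, for G\l owacki's theory of homogeneous convolution operators \cite{Gl}, and for the estimates of Chen and Zhang \cite{CZ} and Huang, Menozzi and Priola \cite{HMP} for stable noise with a linear drift. Martingale transforms on Lie groups \cite{AB} need no scaling, but they bound $\int_0^\infty e^{tL}Ae^{tL}dt$, and one needs commutation to pass from this operator to $AL^{-1}$. Uniform bounds for the first order Riesz transforms of sub-Laplacians on stratified groups, for $p\le2$, were recently found by Mao, Wang and Zhang \cite{MWZ}. We know of no earlier proof of (\ref{mr}) for general L\'evy measures on the Heisenberg group, even for $p=2$.

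We prove (\ref{mr}) for $1<p\le2$, together with the weak type $(1,1)$ bound, on every nilpotent group. The L\'evy measures and the drift are arbitrary, and $m$ is only measurable in time. The constant does not depend on the dimension, on the L\'evy measures, or on the group beyond its class. We also show that a connected Lie group admits such a uniform estimate only if it is nilpotent. This can be compared with the theorem of ter Elst, Robinson and Sikora \cite{ERS} on the second order Riesz transforms of a fixed sub-Laplacian.

The main step is the case $p=2$. Commutator estimates do not give it, because mixed second differences are not controlled (Remark \ref{r3}). Instead we multiply the solution tensorially by the conjugate of an almost minimizing vector of the operator. The centre then acts trivially, so the class drops by one, and the errors involve only first order energies. Lowering the class by passing to $\pi\otimes\bar\pi$ is an idea from the study of property (T); see Ershov, Jaikin-Zapirain and Kassabov \cite{EJK}. For $p<2$ we use a parabolic form of the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, which was extended to symmetric sub-Markovian semigroups in \cite{CJLL}.

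We do not prove (\ref{mr}) for $p>2$ on non-abelian groups. For these exponents we solve (\ref{spde}) in Sobolev spaces of lower order, the range being given in Proposition \ref{p2}.

The main results are stated in Section 2. Section 3 contains the $L_2$-estimates, and Sections 4--6 contain the proofs of the three propositions.

\section{Notation, function spaces and main results}

\subsection{Notation}

Throughout, $G$ is a Lie group with at most countably many components; countable discrete groups are allowed. We put $\gamma_1=G$ and $\gamma_{j+1}=[G,\gamma_j]$. Thus $G$ is nilpotent of class at most $s$ if $\gamma_{s+1}=\{e\}$. A \emph{representation} is a strongly continuous unitary representation in a separable complex Hilbert space, whose norm and inner product are written $|\cdot|$ and $(\cdot,\cdot)$.

The group acts measurably from the right on a standard $\sigma$-finite measure space $(M,dx)$ and preserves $dx$. We write $T_gv(x)=v(xg)$. The main cases are $M=G$, and $M=\R^d$ in Example \ref{ex1}. The norms of $L_p(M)$ and $L_p(\R\times M)$ are $|\cdot|_p$ and $\|\cdot\|_p$. The Fr\'echet space of smooth vectors of $T$ in $L_p(M)$ is denoted by $\cD_p$. In the two main cases it contains $C_0^\infty(M)$.

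Fix a basis $X_i$ of the Lie algebra $\mathfrak g$ and functions $y_i\in C_0^\infty(G)$ that are canonical coordinates near $e$. The elements of $\mathfrak g$ act on smooth vectors by differentiation. A \emph{L\'evy operator} is an expression
\[
Av=\sum_ib^iX_iv+\sum_{i,j}a^{ij}X_iX_jv+\int_{G\setminus\{e\}}\Big[T_gv-v-\sum_iy_i(g)X_iv\Big]\nu(dg),
\]
where $a\ge0$, $\nu\ge0$ and
\[
|A|:=|b|+\operatorname{tr}a+\int\varrho\,d\nu<\infty .
\]
Here $\varrho$ is a fixed continuous function, positive off $e$, equal to $\sum y_i^2$ near $e$ and to $1$ outside a compact set. We have $|Av|_p\le C(v)|A|$ for $v\in\cD_p$. The closure of $A$ on $\cD_p$ generates the semigroup $e^{tA}=\int T_g\,p_t(dg)$, where $p_t$ is the convolution semigroup of probability measures with triplet $(b,a,\nu)$; see \cite{Hu,Du}. The same holds with $T$ replaced by any representation $\pi$, and the operator is then written $\pi(A)$.

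For a finite real signed measure $\eta$ on $G$ we put
\[
\pi[\eta]=\int_G(\pi(g)-I)\,\eta(dg),
\]
and define $T[\eta]$ in the same way. The image of $\eta$ under $g\mapsto g^{-1}$ is $\check\eta$, so that $\pi[\check\eta]=\pi[\eta]^*$.

\subsection{Function spaces}

Let $S$ be a L\'evy operator that generates an analytic semigroup in $L_p(M)$, and let $\Lambda=I-S$. For $\theta\in\R$ the Sobolev space $H_p^\theta$ has the norm $|\Lambda^\theta v|_p$. The Besov space $B_{pp}^{\theta-1/p}$ consists of those $v\in H_p^{\theta-1}$ for which
\[
|v|^p_{B_{pp}^{\theta-1/p}}=\int_0^\infty|\Lambda^\theta e^{-t\Lambda}v|_p^p\,dt<\infty .
\]
Its embedding into $H_p^{\theta-1}$ is continuous, because
\[
\Lambda^{\theta-1}v=(I-e^{-\Lambda})^{-1}\int_0^1\Lambda^\theta e^{-t\Lambda}v\,dt .
\]
For a function $g(x,\upsilon)$ we set
\[
[g]_{\theta,p}^p=\int_M\Big(\int_U|\Lambda^{\theta-1/2}g|^2\,\Pi(d\upsilon)\Big)^{p/2}dx+\int_U|g(\cdot,\upsilon)|^p_{B_{pp}^{\theta-1/p}}\Pi(d\upsilon).
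\]
If $S=-(-\Delta)^{\alpha/2}$ on $\R^d$, these are the classical spaces of orders $\alpha\theta$, $\alpha\theta-\alpha/2$ and $\alpha\theta-\alpha/p$ that occur in \cite{MP}.

\subsection{Main results}

Let $A_0$ be any L\'evy operator. Let $A_w$ be L\'evy operators whose triplets depend measurably on a point $w$ of a $\sigma$-finite measure space $(W,\sigma)$. We make two assumptions.

\smallskip
\textbf{A.} We have $\int|A_w|\,\sigma(dw)<\infty$. There is $\kappa\ge0$ such that
\[
|\im(\pi(A_w)v,v)|\le-\kappa\re(\pi(A_w)v,v)
\]
for all $w$, all representations $\pi$ and all smooth vectors $v$.

\smallskip
\textbf{B.} The function $m$ is measurable on $\R\times W$, and $\mu\le m\le K$ for some constants $0<\mu\le1\le K$.

\smallskip
For a bounded function $\varepsilon$ on $W$ we write
\[
A[\varepsilon]=\int_W\varepsilon(w)A_w\,\sigma(dw),\qquad S=A[1],\qquad L_t=A_0+A[m(t,\cdot)].
\]

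\begin{remark}\label{r1}
Every symmetric L\'evy measure is admissible, with $\kappa=0$: take it as $\sigma$, with $W=G\setminus\{e\}$ and $A_g=\frac12(T_g+T_{g^{-1}})-I$. Second order terms $X^2$, $X\in\mathfrak g$, can be added. For $\alpha\in(0,2)$, $\alpha\ne1$, the one-sided stable operators
\[
A_X=\int_0^\infty\big[T_{\exp rX}-I-1_{\alpha>1}rX\big]\frac{dr}{r^{1+\alpha}}
\]
satisfy the sector condition with $\kappa=|\tan(\pi\alpha/2)|$, by the spectral theorem for $\pi(X)$. Nothing is required of $A_0$, which may be a drift.
\end{remark}

\begin{proposition}\label{p1}
Let $G$ be nilpotent of class at most $s$, and let \textbf{A} and \textbf{B} hold. Let $\varepsilon$ be measurable on $\R\times W$ with $|\varepsilon|\le1$, and put $D_t=A[\varepsilon(t,\cdot)]$. Let $\lambda\ge0$, $u\in C_0^1(\R,\cD_p)$ and $f=\partial_tu-L_tu+\lambda u$. If $1<p\le2$, then
\begin{equation}\label{strong}
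\|D_tu\|_p\le C(p,s,\kappa,\mu,K)\|f\|_p .
\end{equation}
If $p=1$, then for all $h>0$
\begin{equation}\label{weak}
h\,\mes\{(t,x):|D_tu|>h\}\le C(s,\kappa,\mu,K)\|f\|_1 .
\end{equation}
\end{proposition}

The stationary $L_2$-estimate holds in every representation, with an explicit constant.

\begin{corollary}\label{c1}
Let $G$ be nilpotent of class at most $s$ and let $\pi$ be a representation.

\textup{(i)} If \textbf{A} holds, $|\varepsilon|\le1$ and $\re z\ge0$, then for all smooth vectors $v$
\[
|\pi(A[\varepsilon])v|\le(1+\kappa)6^s\,|(z-\pi(A_0+S))v| .
\]

\textup{(ii)} For every L\'evy operator $A$, the operator $L=\pi(A)$ has the same domain as its adjoint, and $|L^*v|\le2\cdot6^s|Lv|$.
\end{corollary}

\begin{remark}\label{r2}
In Example \ref{ex1}, for every symmetric $Z$ and $1<p\le2$, we obtain
\[
\|\mathcal L_vu\|_p\le C(p,n)\|\partial_tu-F(v)\cdot\nabla_yu-\mathcal L_vu\|_p .
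\]
For a second application, let $h:\R^d\to\R^{d'}$ be a polynomial map of degree at most $n$. Apply Corollary \ref{c1} to the group generated by the translations and the multiplications by $e^{iP}$, $\deg P\le n$. For every L\'evy generator $\mathcal L$ on $\R^d$ and every Schwartz function $v$ this gives
\[
\big||h|^2v\big|_2\le6^{n+1}\big|\mathcal Lv-|h|^2v\big|_2 .
\]
Operators of this form appear in the Stratonovich form of the Zakai equation with a polynomial sensor. For $\mathcal L=\Delta$ see Shen \cite{Sh}.
\end{remark}

In the next statement $m$ may be random. By a solution of (\ref{spde}) we mean a progressively measurable $H^\theta_p$-valued process for which the integrated equation holds in $H_p^{\theta-1}$.

\begin{proposition}\label{p2}
Let $G$ be nilpotent of class at most $s$, let $A_0=0$, and let \textbf{A} hold. Let $m$ be progressively measurable and satisfy \textbf{B}. Assume that
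\begin{equation}\label{range}
2\le p<\infty,\quad 0\le\theta<2/p,\qquad\text{or}\qquad p=2,\quad\theta=1 .
\end{equation}
Then $L_t$ extends to a bounded operator from $H_p^\theta$ to $H_p^{\theta-1}$. Let $f$ be progressively measurable and $g$ predictable, with the right side of \textup{(\ref{est})} finite. Then \textup{(\ref{spde})} has exactly one solution in $L_p(\Omega\times\R_+,H_p^\theta)$, and
\begin{equation}\label{est}
\mathbf E\int_0^\infty|u|_{H_p^\theta}^p\,dt\le C\,\mathbf E\int_0^\infty\Big(|f|^p_{H_p^{\theta-1}}+[g]_{\theta,p}^p\Big)dt
\end{equation}
with $C=C(p,\theta,s,\kappa,\mu,K)$.
\end{proposition}

The order $\theta=0$ is thus available for all $p\ge2$, and the energy order $\theta=1/2$ for $2\le p<4$. If $G$ is abelian, then $\Lambda$ commutes with $L_t$ and every real $\theta$ is allowed.

The last result shows that nilpotency is the right hypothesis. Let $G$ act on itself, with right Haar measure. Denote by $C(G)$ the least constant such that
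\begin{equation}\label{cg}
|T[\nu_1]v|_2\le C(G)\,|T[\nu_1+\nu_2]v|_2,\qquad v\in L_2(G),
\end{equation}
for all symmetric, finitely supported measures $\nu_1,\nu_2\ge0$.

\begin{proposition}\label{p3}
\textup{(i)} A connected Lie group $G$ is nilpotent if and only if $C(G)<\infty$.

\textup{(ii)} The supremum of $C(G)$ over the groups of class at most $s$, $s\ge1$, lies between $2^s/\pi$ and $6^s$.
\end{proposition}

\section{$L_2$-estimates for finite jump measures}

In this section $G$ is nilpotent of class at most $s$ and all measures are finite. No constant depends on their masses.

Fix a measure $\nu\ge0$ on $G$. In any representation $\pi$ put
\[
E(v)=-\re(\pi[\nu]v,v)=\frac12\int|\pi(g)v-v|^2\nu(dg).
\]
We call a real signed measure $\eta$ \emph{$k$-subordinate} to $\nu$ if, in every representation,
\begin{equation}\label{sub}
\frac12\int|\pi(g)v-v|^2|\eta|(dg)\le kE(v),\qquad|(\pi[\eta]v,y)|\le k\sqrt{E(v)E(y)} .
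\end{equation}
If $\pi$ acts in $H$, we write $\rho=\pi\otimes\bar\pi$ for the representation in $H\otimes\bar H$ given by $\rho(g)(v\otimes\bar y)=\pi(g)v\otimes\overline{\pi(g)y}$.

\begin{lemma}\label{l1}
For every real signed measure $\eta$,
\begin{equation}\label{prod}
\rho[\eta](v\otimes\bar y)=\pi[\eta]v\otimes\bar y+v\otimes\overline{\pi[\eta]y}+\Gamma_\eta(v,y),
\end{equation}
where $|\Gamma_\eta(v,y)|\le2k\sqrt{E(v)E(y)}$ if the first inequality of \textup{(\ref{sub})} holds. If $\eta$ is $k$-subordinate to $\nu$ and $|y|=1$, then
\begin{equation}\label{back}
|\pi[\eta]v|\le|\rho[\eta](v\otimes\bar y)|+kE(y)|v|+2k\sqrt{E(v)E(y)} .
\end{equation}
\end{lemma}

\begin{proof}
The identity (\ref{prod}) holds with
\[
\Gamma_\eta(v,y)=\int(\pi(g)v-v)\otimes\overline{(\pi(g)y-y)}\,\eta(dg),
\]
and the bound for $\Gamma_\eta$ is the Cauchy--Schwarz inequality. Now take the inner product of (\ref{prod}) with $x\otimes\bar y$, where $|x|=1$. The first term on the right gives $(\pi[\eta]v,x)$. The second has modulus at most $|v|\,|(\pi[\eta]y,y)|\le kE(y)|v|$. Taking the supremum over $x$ yields (\ref{back}).
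\end{proof}

\begin{lemma}\label{l2}
Let $\eta$ be $k$-subordinate to $\nu$ and let $\re z\ge0$. Then, in every representation,
\[
|\pi[\eta]v|\le k(6^s-1)\,|(z-\pi[\nu])v| .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\re z>0$. We show by induction on $j$ that the inequality holds with the constant $c_j=k(6^j-1)$, for all such $z$ and all representations that are trivial on $\gamma_{j+1}$. For $j=0$ the left side is zero.

Let $j\ge1$. A representation trivial on $\gamma_{j+1}$ is a direct integral of irreducible representations with the same property (see \cite[Chapter 7]{Fo}). The operators $\pi[\eta]$ and $\pi[\nu]$ decompose accordingly, so we may assume that $\pi$ is irreducible. The operators $\pi(g)$, $g\in\gamma_j$, commute with $\pi(G)$. By Schur's lemma they are scalars of modulus one. Hence $\rho$ is trivial on $\gamma_j$, and the induction hypothesis applies to $\rho$.

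Put $L=\pi[\nu]$ and
\[
\delta=\inf_{|y|=1}|(z-L)y|\ge\re z>0 .
\]
Choose a unit vector $y$ with $|(z-L)y|\le2\delta$. Given $v$, write $F=|(z-L)v|$. Since $E(x)\le\re((z-L)x,x)$ for all $x$, we have
\begin{equation}\label{three}
E(y)\le2\delta,\qquad|v|\le F/\delta,\qquad E(v)\le F^2/\delta .
\end{equation}
By (\ref{prod}),
\[
(z+\bar z-\rho[\nu])(v\otimes\bar y)=(z-L)v\otimes\bar y+v\otimes\overline{(z-L)y}-\Gamma_\nu(v,y).
\]
By (\ref{three}) the norm of the right side is at most $F+2F+2\sqrt2F\le6F$. The induction hypothesis gives $|\rho[\eta](v\otimes\bar y)|\le6c_{j-1}F$. Then (\ref{back}) and (\ref{three}) give
\[
|\pi[\eta]v|\le(6c_{j-1}+2k+2\sqrt2k)F\le(6c_{j-1}+5k)F=c_jF .\qedhere
\]
\end{proof}

\begin{remark}\label{r3}
The full array of second differences obeys no such estimate, already in class two. Let $a,b$ be anticommuting reflections of the plane. Let $L=N(a-I)+(b-I)$, and let $v$ be a unit vector with $av=v$. Then $|Lv|=\sqrt2$ for all $N$, while the mixed term $N^{1/2}(a-I)(b-I)v$ has norm $2N^{1/2}$.
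\end{remark}

We turn to the parabolic problem in what we call the \emph{finite case}:
\[
A_0=T[\nu_0],\qquad A_w=T[\nu_w],\qquad\nu_0(G)+\int\nu_w(G)\,\sigma(dw)<\infty ,
\]
with $\nu_0,\nu_w\ge0$ and with the sector condition of \textbf{A}. Put
\[
\nu^\varepsilon=\int\varepsilon(w)\nu_w\,\sigma(dw),\qquad\nu=\nu_0+\nu^1,\qquad\nu(t)=\nu_0+\nu^{m(t,\cdot)} .
\]
By \textbf{B} we have $\mu\nu\le\nu(t)\le K\nu$. Set $k=1+\kappa$ and $E_w(v)=-\re(\pi[\nu_w]v,v)$. The sector condition implies
\[
|(\pi[\nu_w]v,y)|\le k\sqrt{E_w(v)E_w(y)} .
\]
Integrating in $w$, and using $|\nu^\varepsilon|\le\nu^1$, we see that
\begin{equation}\label{subeps}
\nu^\varepsilon\text{ is $k$-subordinate to $\nu$ whenever }|\varepsilon|\le1 .
\end{equation}

\begin{lemma}\label{l3}
In the finite case, let $\pi$ be a representation in $H$, let $\lambda>0$, and put $\cP=\partial_t+\lambda-\pi[\nu(t)]$. If $|\varepsilon|\le1$, then for all $u\in W_2^1(\R,H)$
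\[
\|\pi[\nu^{\varepsilon(t,\cdot)}]u\|\le C(s,\kappa,\mu,K)\|\cP u\|,
\]
where $\|\cdot\|$ is the norm of $L_2(\R,H)$.
\end{lemma}

\begin{proof}
We use the same induction as in Lemma \ref{l2}, for all $\lambda>0$ at once. Finite sums $\sum\zeta_i(t)v_i$ with $\zeta_i\in C_0^\infty(\R)$ are dense in $W_2^1(\R,H)$. So we may again assume that $\pi$ is irreducible and that the estimate is known for $\rho$. Below, $C$ depends only on $s,\kappa,\mu,K$.

Put $f=\cP u$, $L=\pi[\nu]$ and $B_t=\pi[\nu(t)-\nu]$. By (\ref{subeps}), the measure $\nu(t)-\nu$ is $Kk$-subordinate to $\nu$. Let
\[
\cE(u)=\int E(u(t))\,dt,\qquad\delta=\inf_{\tau\in\R,\ |y|=1}|(\lambda+i\tau-L)y|\ge\lambda .
\]

$1^0$. We first show that
\begin{equation}\label{gap}
\delta\|u\|\le C\|f\|,\qquad\delta\,\cE(u)\le C\|f\|^2 .
\end{equation}
Taking the real part of $\int(f,u)\,dt$ gives
\begin{equation}\label{energy}
\mu\,\cE(u)\le\|f\|\,\|u\| .
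\end{equation}
By Plancherel's theorem in $t$, the operator $\cP_0=\partial_t+\lambda-L$ and its adjoint are invertible, with inverses of norm at most $1/\delta$. Let $\varphi=(\cP_0^*)^{-1}u$. Then $\|\varphi\|\le\|u\|/\delta$ and
\[
\cE(\varphi)\le\re\int(\cP_0^*\varphi,\varphi)\,dt\le\|u\|^2/\delta .
\]
Since $\cP_0u=f+B_tu$,
\[
\|u\|^2=\int(f+B_tu,\varphi)\,dt\le\frac{\|f\|\,\|u\|}{\delta}+Kk\,\cE(u)^{1/2}\frac{\|u\|}{\sqrt\delta}.
\]
Together with (\ref{energy}), this yields
\[
\delta\|u\|\le\|f\|+Kk\big(\delta\|u\|\,\|f\|/\mu\big)^{1/2}.
\]
Hence $\delta\|u\|\le(2+K^2k^2/\mu)\|f\|$. The second bound in (\ref{gap}) now follows from (\ref{energy}).

$2^0$. Choose $\tau$ and a unit vector $y_0$ with $|(\lambda+i\tau-L)y_0|\le2\delta$, and put $y(t)=e^{i\tau t}y_0$. Then $E(y(t))\le2\delta$. Lemma \ref{l2} gives $|B_ty_0|\le2Kk6^s\delta$, and so $|\cP y(t)|\le C\delta$ for all $t$. By (\ref{prod}),
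\[
(\partial_t+2\lambda-\rho[\nu(t)])(u\otimes\bar y)=f\otimes\bar y+u\otimes\overline{\cP y}-\Gamma_{\nu(t)}(u,y).
\]
By (\ref{gap}), the $L_2$-norm of the right side is at most
\[
\|f\|+C\delta\|u\|+2K\big(2\delta\,\cE(u)\big)^{1/2}\le C\|f\| .
\]
The induction hypothesis gives $\|\rho[\nu^{\varepsilon(t,\cdot)}](u\otimes\bar y)\|\le C\|f\|$. Finally, we apply (\ref{back}) for each $t$ and obtain
\[
\|\pi[\nu^{\varepsilon(t,\cdot)}]u\|\le C\|f\|+2k\delta\|u\|+2k\big(2\delta\,\cE(u)\big)^{1/2}\le C\|f\| .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p1}}

\subsection{Auxiliary results}

We stay in the finite case, with $\pi=T$ and $\lambda>0$. Put $N=K\nu(G)$, $a=\lambda+N$ and $Q_t=L_t+N$. The operator $Q_t$ preserves positivity, has norm at most $N$ in every $L_p(M)$, and satisfies $\int Q_tv\,dx=N\int v\,dx$. Since $\cP=\partial_t+a-Q_t$, a Neumann series shows that $\cP$ has an inverse $R$ on $L_p(\R\times M)$ for $1\le p<\infty$. These inverses agree for different $p$, and their norms are at most $1/\lambda$.

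The next lemma is our version of the decomposition in \cite{OSS}.

\begin{lemma}\label{l4}
Let $f\ge0$ belong to $L_1\cap L_2(\R\times M)$ and vanish for $t<t_0$. For every $h>0$ there are functions $u\ge0$ and $b$ such that $u=R(f-b)$ and
\[
0\le b\le h,\qquad\|b\|_1\le\|f\|_1,
\]
\[
b=h\ \text{ on }\{u>0\},\qquad Q_tu\le h\ \text{ on }\{u=0\}.
\]
\end{lemma}

\begin{proof}
All functions are taken to be zero for $t<t_0$. For $v\ge0$ in $L_1\cap L_2$ and $t\ge t_0$ put $F_v=Q_tv+f-h$ and
\[
\Psi v(t,x)=\sup_{t_0\le r\le t}\int_r^te^{-a(t-\tau)}F_v(\tau,x)\,d\tau .
\]
Then
\[
0\le\Psi v\le\int_{t_0}^te^{-a(t-\tau)}(Q_\tau v+f)\,d\tau,\qquad|\Psi v-\Psi v'|\le\int_{t_0}^te^{-a(t-\tau)}Q_\tau|v-v'|\,d\tau .
\]
Thus $\Psi$ is a contraction of the positive cone of $L_1\cap L_2$, with ratio $N/a<1$. Let $u$ be its fixed point.

For almost every $x$, put $J(t)=\int_{t_0}^te^{a\tau}F_u(\tau,x)\,d\tau$. Then
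\[
e^{at}u(t,x)=J(t)-\min_{[t_0,t]}J .
\]
The running minimum is locally absolutely continuous and nonincreasing, and it is locally constant where $u>0$. Therefore $u(\cdot,x)$ is locally absolutely continuous and
\[
\partial_tu+au=F_u+\ell,\qquad\ell\ge0,\qquad\ell=0\ \text{ on }\{u>0\}.
\]
Put $b=h-\ell$ for $t\ge t_0$. Then $\cP u=f-b$, $b\le h$, and $b=h$ on $\{u>0\}$. On $\{u=0\}$ we have $\partial_tu=0$ almost everywhere, so $b=Q_tu+f$ there. This proves that $b\ge0$, and that $Q_tu\le h$ on $\{u=0\}$.

Since $u\ge0$ and $u(t_0)=0$, integrating the equation in time gives
\[
\int_{t_0}^\infty b\,dt\le\int_{t_0}^\infty(f+Q_tu-au)\,dt .
\]
Integration in $x$ yields $\|b\|_1\le\|f\|_1-\lambda\|u\|_1$. In particular $b\in L_1\cap L_2$, and $u=R(f-b)$.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

$1^0$. Consider the finite case with $\lambda>0$. By Lemma \ref{l3}, the operator $D_tR$ is bounded on $L_2$, with a norm at most $C_2=C_2(s,\kappa,\mu,K)$. Take $f,h,u,b$ as in Lemma \ref{l4}. Then
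\[
D_tRf=D_tRb+D_tu .
\]
We have $|\nu^{\varepsilon(t,\cdot)}|\le\nu(t)/\mu$. At the points where $u=0$ it follows that
\[
|D_tu|\le\mu^{-1}\int T_gu\,\nu(t)(dg)=\mu^{-1}Q_tu\le h/\mu .
\]
Moreover, $h\mes\{u>0\}\le\|b\|_1\le\|f\|_1$ and $\|b\|_2^2\le h\|f\|_1$. By Chebyshev's inequality,
\[
\mes\{|D_tRf|>2h/\mu\}\le\mes\{u>0\}+\frac{\mu^2C_2^2\|b\|_2^2}{h^2}\le(1+C_2^2)\frac{\|f\|_1}{h}.
\]
Splitting a general $f$ into nonnegative parts and using density, we conclude that $D_tR$ is of weak type $(1,1)$. The Marcinkiewicz theorem gives
\begin{equation}\label{fin}
\|D_tRf\|_p\le C(p,s,\kappa,\mu,K)\|f\|_p,\qquad1<p\le2 .
\end{equation}
Since $u=R\cP u$ for test functions $u$, the proposition holds in the finite case with $\lambda>0$.

$2^0$. For a L\'evy operator $A$ with convolution semigroup $p_t$, consider its Yosida approximation
\[
A^n=nA(n-A)^{-1}=T\Big[n^2\int_0^\infty e^{-nt}p_t\,dt\Big].
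\]
The measure in brackets is positive and has mass $n$. For $v\in\cD_p$ we have $|A^nv|_p\le|Av|_p$ and $A^nv\to Av$ in $L_p$.

This approximation preserves the sector condition. Indeed, in any representation put $v=n(n-\pi(A))^{-1}x$. Then $x=v-\pi(A)v/n$ and
\[
(\pi(A^n)x,x)=(\pi(A)v,v)-|\pi(A)v|^2/n .
\]

Choose sets $W_n\uparrow W$ with $\sigma(W_n)<\infty$. Replace $A_0$ by $A_0^n$, $A_w$ by $A_w^n$ and $W$ by $W_n$. The resulting operators $L_t^n$, $D_t^n$ and $S^n$ belong to the finite case, with the same $\kappa,\mu,K$. For $u\in C_0^1(\R,\cD_p)$ we have $|A_wu(t)|_p\le C(u)|A_w|$. By dominated convergence, $L_t^nu\to L_tu$ and $D_t^nu\to D_tu$ in $L_p(\R\times M)$. Letting $n\to\infty$, we obtain (\ref{strong}) and (\ref{weak}) for $\lambda>0$. The case $\lambda=0$ follows by letting $\lambda\to0$. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
Part (i) follows from Lemma \ref{l2} and (\ref{subeps}) by the approximation of step $2^0$.

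For (ii), note that $\nu+\check\nu$ is $2$-subordinate to $\nu$ for every finite $\nu\ge0$, and that $\pi[\nu+\check\nu]=\pi[\nu]+\pi[\nu]^*$. Let $L^n=\pi(A^n)$. For $v$ in the domain of $L$, Lemma \ref{l2} gives
\[
|(L^n)^*v|\le2\cdot6^s|L^nv|\le2\cdot6^s|Lv| .
\]
Hence, for $x$ in the domain of $L$,
\[
|(v,Lx)|=\lim_n|((L^n)^*v,x)|\le2\cdot6^s|Lv|\,|x| .
\]
So $v$ lies in the domain of $L^*$, with the stated bound. The operator $L^*$ corresponds to the convolution semigroup $\check p_t$, and the same argument gives the reverse inclusion.
\end{proof}

\section{Proof of Proposition \ref{p2}}

\subsection{Auxiliary results}

The semigroup $e^{-t\Lambda}$ is positive and contractive on every $L_p(M)$. By \textbf{A} it is analytic on $L_2$, and by interpolation it is analytic on $L_p$ for $1<p<\infty$. We use two known facts.

First, the negative generator of a positive, contractive, analytic semigroup on $L_p$, $1<p<\infty$, has a bounded $H^\infty$-calculus of angle less than $\pi/2$ (Kalton and Weis \cite[Section 5]{KW}). In particular,
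\begin{equation}\label{bip}
|\Lambda^{i\tau}v|_p\le Ce^{\pi|\tau|}|v|_p,\qquad\tau\in\R .
\end{equation}
Second, such a calculus implies stochastic maximal regularity for $p\ge2$ (van Neerven, Veraar and Weis \cite[Theorem 1.1]{NVW}). Applied to nonrandom integrands $h$ with values in a Hilbert space $V$, their theorem states that
\begin{equation}\label{lp}
\int_0^\infty\!\!\int_M\Big(\int_0^t|\Lambda^{1/2}e^{-(t-r)\Lambda}h(r)|_V^2\,dr\Big)^{p/2}dx\,dt\le C\int_0^\infty\!\!\int_M|h|_V^p\,dx\,dt .
\end{equation}
The constants in (\ref{bip}) and (\ref{lp}) can be chosen to depend only on $p$ and $\kappa$. Otherwise we could take a sequence of semigroups with unbounded constants and form their direct sum on the disjoint union of the measure spaces. It would satisfy the same hypotheses and violate the conclusion.

\begin{lemma}\label{l5}
Let $A_0=0$, let \textbf{A}, \textbf{B} and \textup{(\ref{range})} hold, and let $|\varepsilon|\le1$. Then, for $v\in\cD_p$ and $u\in C_0^1(\R,\cD_p)$,
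\begin{align}
|\Lambda^{\theta-1}A[\varepsilon]v|_p&\le C|\Lambda^\theta v|_p,\label{cont}\\
\|\Lambda^\theta u\|_p&\le C\|\Lambda^{\theta-1}(\partial_tu-L_tu+u)\|_p,\label{apr}
\end{align}
where $C=C(p,\theta,s,\kappa,\mu,K)$.
\end{lemma}

\begin{proof}
$1^0$. Consider the finite case, with $\lambda=1$. Let $1<p_1\le2$. By (\ref{fin}) with $\varepsilon=1$, the operator $\Lambda R$ is bounded on $L_{p_1}$. Next apply (\ref{fin}) with $m=1$ to $u=\zeta(t/n)v$, where $0\ne\zeta\in C_0^\infty(\R)$. Dividing by $n^{1/p_1}$ and letting $n\to\infty$, we find that $A[\varepsilon]\Lambda^{-1}$ is bounded on $L_{p_1}$.

The measures $\check\nu_w$ satisfy the same assumptions as $\nu_w$. After reversal of time, the adjoint of $R$ is the operator $R$ built from them. By duality, $R\Lambda$ and $\Lambda^{-1}A[\varepsilon]$ are bounded on $L_{p_0}$ for $2\le p_0<\infty$. All these bounds depend only on the exponent and on $s,\kappa,\mu,K$.

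Since $\Lambda$ is bounded with spectrum in $\{\re z\ge1\}$, the families
\[
\Lambda^zR\Lambda^{1-z},\qquad\Lambda^{z-1}A[\varepsilon]\Lambda^{-z}
\]
are entire and have exponential growth. By (\ref{bip}), their norms are at most $Ce^{2\pi|\im z|}$ on $L_{p_1}$ when $\re z=1$, and on $L_{p_0}$ when $\re z=0$. Condition (\ref{range}) allows us to choose $1<p_1\le2\le p_0<\infty$ with
\[
\frac1p=\frac\theta{p_1}+\frac{1-\theta}{p_0}.
\]
Stein's interpolation theorem bounds both families on $L_p$ at $z=\theta$. This gives (\ref{cont}) and (\ref{apr}).

$2^0$. In general, take the approximations of Section 4 and put $\Lambda_n=I-S^n$. We have $S^n\to S$ on the core $\cD_p$. By the Trotter--Kato theorem, $e^{-t\Lambda_n}\to e^{-t\Lambda}$ strongly. For $\theta<1$, the formula
\[
\Lambda_n^{\theta-1}=\frac1{\Gamma(1-\theta)}\int_0^\infty t^{-\theta}e^{-t\Lambda_n}dt
\]
shows that the contractions $\Lambda_n^{\theta-1}$ converge strongly to $\Lambda^{\theta-1}$. For $\theta=1$ this is trivial. Also $\Lambda_n^\theta v=\Lambda_n^{\theta-1}\Lambda_nv\to\Lambda^\theta v$ for $v\in\cD_p$. Both inequalities therefore pass to the limit.
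\end{proof}

\subsection{Proof of Proposition \ref{p2}}

$1^0$. The space $\cD_p$ is dense in $H_p^\theta$. By (\ref{cont}), the operators $A[\varepsilon]$ and $L_t$ extend boundedly from $H_p^\theta$ to $H_p^{\theta-1}$. By mollification and truncation in time, (\ref{apr}) extends to all
\[
u\in L_p(\R,H_p^\theta)\cap W_p^1(\R,H_p^{\theta-1}).
\]

Let $\mathcal Y$ be the space of progressively measurable elements of $L_p(\Omega\times\R_+,H_p^{\theta-1})$. Let $\mathcal X$ be the space of progressively measurable $w\in L_p(\Omega\times\R_+,H_p^\theta)$ with $w(0)=0$ and $\partial_tw\in\mathcal Y$. For $\tau\in[0,1]$ the function $m_\tau=1-\tau+\tau m$ satisfies \textbf{B}. Extend $w$ by zero to $t<0$ and apply (\ref{apr}) for each $\omega$. We get
\[
|w|_{\mathcal X}\le C\big|(\partial_t+1-A[m_\tau])w\big|_{\mathcal Y},
\]
with $C$ independent of $\tau$.

For $\tau=0$ the operator is $\partial_t+\Lambda$. Its range is closed by the last inequality. The range is also dense: for bounded $H_p^1$-valued $f\in\mathcal Y$ with bounded support in time, the process $\int_0^te^{-(t-r)\Lambda}f(r)\,dr$ is a preimage in $\mathcal X$. By the method of continuity,
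\begin{equation}\label{iso}
\partial_t+1-L_t:\mathcal X\to\mathcal Y\quad\text{is an isomorphism,}
\end{equation}
and the norm of its inverse is at most $C$. This also proves the uniqueness of solutions.

$2^0$. As in Krylov \cite{Kr}, we absorb the noise into a reference equation. Put
\[
v(t)=\int_0^t\!\!\int_Ue^{-(t-r)\Lambda}g(r)\,q(dr,d\upsilon),
\]
so that $dv=-\Lambda v\,dt+\int_Ug\,q(dt,d\upsilon)$ in $H_p^{\theta-1}$. For $p\ge2$ and predictable $h$ one has (see \cite[Lemma 1]{MP})
\[
\mathbf E\Big|\int_0^t\!\!\int_Uh\,q(dr,d\upsilon)\Big|^p\le C\,\mathbf E\Big[\Big(\int_0^t\!\!\int_U|h|^2d\Pi\,dr\Big)^{p/2}+\int_0^t\!\!\int_U|h|^pd\Pi\,dr\Big].
\]
Apply this to $h=\Lambda^\theta e^{-(t-r)\Lambda}g(r)$ for fixed $(t,x)$, and integrate in $t$ and $x$. The first term is estimated by (\ref{lp}), with $V=L_2(U,\Pi)$ and the integrand $\Lambda^{\theta-1/2}g$. By Fubini's theorem, the second term is exactly the Besov part of $[g]_{\theta,p}^p$, integrated in time. Thus
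\begin{equation}\label{vest}
\mathbf E\int_0^\infty|v|_{H_p^\theta}^p\,dt\le C\,\mathbf E\int_0^\infty[g]_{\theta,p}^p\,dt .
\end{equation}

By (\ref{cont}) we have $(L_t-S)v\in\mathcal Y$. By (\ref{iso}) there is $w\in\mathcal X$ with
\[
\partial_tw=L_tw-w+f+(L_t-S)v .
\]
Then $u=v+w$ solves (\ref{spde}), and (\ref{est}) follows from (\ref{cont}), (\ref{iso}) and (\ref{vest}). \qed

\section{Proof of Proposition \ref{p3}}

A symmetric measure $\nu_1\ge0$ is $1$-subordinate to $\nu_1+\nu_2$. By Lemma \ref{l2}, $C(G)\le6^s$ if $G$ has class at most $s$. It remains to prove the lower bounds.

$1^0$. Let $\Gamma\subset G$ be a finitely generated solvable subgroup, not necessarily closed, taken with the discrete topology. Suppose that $C(G)<\infty$. We claim that, for measures supported in $\Gamma$, the inequality (\ref{cg}) holds in every representation of $\Gamma$.

Let $\phi$ be a finitely supported function on $\Gamma$. Apply (\ref{cg}) to $v=\sum\phi(\gamma)T_\gamma1_O$, where $O$ is a neighbourhood of $e$ so small that the finitely many translates involved are disjoint. This gives (\ref{cg}) in $\ell_2(\Gamma)$. In other words,
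\[
C(G)^2\pi[\nu_1+\nu_2]^2-\pi[\nu_1]^2\ge0
\]
in the regular representation. Since $\Gamma$ is amenable, every representation of $\Gamma$ is weakly contained in the regular one (see \cite[Appendix G]{BHV}). The claim follows. It applies in particular to the representations of any quotient of $\Gamma$, because symmetric measures can be lifted to $\Gamma$.

$2^0$. Let $e_1,e_2$ be unit vectors in the plane at the angle $\vartheta=\pi/n$, $n\ge2$, and let $P_i$ be the orthogonal projection onto $e_i$. The reflections $I-2P_i$ generate the dihedral group of order $2n$. Let $\nu_i$ be the mass $1/2$ at $I-2P_i$, so that $\pi[\nu_i]=-P_i$ in this two-dimensional representation. For a unit vector $v$ orthogonal to $e_1+e_2$,
\[
|P_1v|=\sin(\vartheta/2),\qquad|(P_1+P_2)v|=2\sin^2(\vartheta/2).
\]
The ratio is at least $1/\vartheta=n/\pi$. For $n=2^s$ the group has class $s$, and (ii) is proved.

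$3^0$. For real $\beta\ne0,1$, let $\Gamma_\beta$ be the group generated by the maps $z\mapsto\beta z$ and $z\mapsto z+1$. We show that no single constant serves in (\ref{cg}) for all representations of $\Gamma_\beta$. The group $\Gamma_{-1}$ maps onto every dihedral group, so $2^0$ applies to it. In the other cases we may assume $|\beta|>1$.

Let the dilation act in $\ell_2(\Z)$ by $\phi(n)\mapsto\phi(n+1)$. Let the translation by $c$ act as multiplication by $\exp(i\pi c\beta^n)$. Let $\nu_1$ be the sum of the unit masses at the translations by $\pm1$, and $\nu_2$ the sum of the unit masses at the dilation and its inverse. Then $\pi[\nu_2]=\Delta$ is the discrete Laplacian, and $\pi[\nu_1]=-V$ with
\[
V(n)=2-2\cos(\pi\beta^n)\ge0,\qquad V(0)=4,\qquad\sum_{n<0}|n|V(n)<\infty .
\]
The solution of $\Delta\phi=V\phi$ with $\phi(N)=0$ and $\phi(N-1)=1$ is nonnegative, convex and nonincreasing on $n\le N$. Normalize it by $\phi(0)=1$ and let $N\to\infty$ along a subsequence. We obtain a nonnegative, convex, nonincreasing solution $\phi$ on $\Z$ with $\phi(0)=1$.

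Put $d_n=\phi(n-1)-\phi(n)\ge0$. For $n\ge1$ we have $d_n\le1$. For $n\le-1$ we have $d_n=d_{n+1}+V(n)\phi(n)$ and $\phi(n)\le1+|n|d_{n+1}$, whence
\[
1+d_n\le(1+d_{n+1})(1+|n|V(n)).
\]
So the sequence $d_n$ is bounded and $\phi(n)\le C(1+|n|)$.

Let $\zeta\in C_0^\infty(\R)$ with $\zeta(0)=1$, and put $\phi_l(n)=\zeta(n/l)\phi(n)$. Then $(\Delta-V)\phi_l=O(1/l)$, and this function is supported on $O(l)$ points. Therefore $|(\Delta-V)\phi_l|_2\to0$ as $l\to\infty$, while $|V\phi_l|_2\ge4$.

$4^0$. Let $G$ be connected and not nilpotent. If $\mathfrak g$ is not solvable, it contains $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. In the first case $G$ contains $SU(2)$ or $SO(3)$. Then it has finite solvable subgroups that map onto arbitrarily large dihedral groups, and $C(G)=\infty$ by $1^0$ and $2^0$. In all the remaining cases $\mathfrak g$ contains a solvable subalgebra $\mathfrak r$ that is not nilpotent.

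Let $\mathfrak n_j$ be the lower central series of the nilpotent ideal $\mathfrak n_1=[\mathfrak r,\mathfrak r]$. By Engel's theorem there is $X\in\mathfrak r$ such that $\operatorname{ad}X$ has a complex eigenvalue $\alpha\ne0$ on $\mathfrak r$. Then $X\notin\mathfrak n_1$, and $\alpha$ is an eigenvalue on some quotient $\mathfrak n_j/\mathfrak n_{j+1}$. Hence there is a real linear map $\ell:\mathfrak n_j\to\C$ that vanishes on $\mathfrak n_{j+1}$, satisfies $\ell([X,Y])=\alpha\ell(Y)$, and has $\ell(Y_0)=1$ for some $Y_0$. The map
\[
tX+Y\mapsto\begin{pmatrix}t\alpha&\ell(Y)\\0&0\end{pmatrix}
\]
is a homomorphism from $\mathfrak h=\R X\oplus\mathfrak n_j$ into the Lie algebra of the affine group of $\C$. It integrates to the simply connected group $\tilde H$ with Lie algebra $\mathfrak h$.

Choose $t$ so that $\beta=e^{t\alpha}$ is real and different from $1$: take $t=1$ if $\alpha$ is real, and $t=\pi/\im\alpha$ otherwise. The solvable subgroup $\tilde\Gamma\subset\tilde H$ generated by $\exp tX$ and $\exp Y_0$ is mapped onto $\Gamma_\beta$. The kernel of the natural homomorphism $\tilde H\to G$ is central, and $\Gamma_\beta$ has trivial centre. So the image of $\tilde\Gamma$ in $G$ also maps onto $\Gamma_\beta$. By $1^0$ and $3^0$ we conclude that $C(G)=\infty$. \qed

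\end{document}
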